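\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bM}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\bb}{\boldsymbol\beta}

\begin{document}

\title{The signal length required for the periodic orbit quantization of
integrable systems by harmonic inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical work has shown that cross-correlated periodic orbit sums allow
quantization with signals shorter than the Heisenberg period $S_H$. We
determine the asymptotic threshold for integrable scaling systems with two
degrees of freedom. For every fixed $N$ and $\varepsilon>0$, a suitable
$N\times N$ signal of length $(1+\varepsilon)S_H/N$ determines all but an
arbitrarily small fraction of the exact quantum levels, to an arbitrarily
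small fraction of their mean spacing. No assumption on level separation or
level statistics is made. Finitely many $\hbar$ corrections suffice, and for
large $N$ a first order correction to the phases of the Berry-Tabor formula is
enough. The threshold is sharp for this class of systems: at length
$(1-\varepsilon)S_H/N$ the result fails for every choice of weights, unless the
levels cluster. The theorem applies to the circle billiard, for which the
signal is given explicitly.

\medskip\noindent
PACS. 03.65.Sq Semiclassical theories and applications
\end{abstract}

\section{Introduction}

How long must periodic orbits be if they are to determine individual quantum
levels? The trace formulae of Gutzwiller \cite{Gut} and of Berry and Tabor
\cite{BT} relate orbits to levels through divergent sums, so the answer depends
on how the sums are evaluated. The natural unit is the Heisenberg period
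$S_H=2\pi\bar\rho$, where $\bar\rho$ is the mean level density. The resummation
of Berry and Keating \cite{BK}, for instance, uses orbits up to $S_H/2$.

Harmonic inversion \cite{WN,MT,MMT} fits the Fourier transform of the orbit sum
by a sum of exponentials. Its customary signal length is $2S_H$. Main, Weibert,
Mandelshtam and Wunner \cite{MWMW} weighted the orbits with $N$ observables and
inverted the resulting $N\times N$ signal. A count of parameters suggested a
gain by a factor $N$, expected to hold roughly and for small $N$ only. They
asked how short the signal can become as more operators are used, and suggested
that regular systems might allow lengths below $S_H/2$. Weibert, Main and
Wunner \cite{WMW} reached $0.735\,S_H$ numerically for the circle billiard with
$N=5$, and found little further gain from larger matrices. Long signals can
also be synthesized from a few orbits \cite{MW}, but this does not shorten the
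signal to be inverted.

The obstacle to a proof is that integrable spectra contain near degeneracies
and clusters, which amplify the semiclassical error. Rigorous results on signal
processing take control of these as an input. This input may be the
conditioning of an overlap matrix \cite{SCR}, a gap between clusters
\cite{DLYZ}, or a bound on the number of frequencies in short intervals
\cite{Don,MC}.

In this paper we prove that the length
\begin{equation}\label{law}
 s_{\max}=(1+\varepsilon)\,S_H/N
\end{equation}
suffices at high energies, for every fixed $N$ and without any such input.
This is half the length obtained by dividing $2S_H$ by $N$. It lies below
$S_H/2$ for $N\ge3$ and small $\varepsilon$, and the gain does not saturate at
any finite $N$. The result concerns the exact levels, whose distance from the
EBK levels is in general comparable to the mean spacing \cite{PR}.

We proceed as follows. Section~\ref{sec:po} constructs periodic orbit signals
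whose error is any prescribed negative power of the scaling parameter $w$.
Section~\ref{sec:hi} shows that inversion amplifies errors only exponentially
in $k$ if the density of frequencies is subcritical on the scale of $k$
spacings. In Section~\ref{sec:fluct} we show that $k$ of order $\log w$ is
enough in most of the spectrum of every system considered. The amplification is
therefore a power of $w$, which the accuracy of the signal can overcome.
Section~\ref{sec:quant} derives (\ref{law}) from these facts and proves its
optimality. Section~\ref{sec:concl} discusses the scope of the results.

\section{Periodic orbit sums for integrable systems}\label{sec:po}

We write $\hat f(t)=\int f(x)e^{-itx}dx$ and $\langle t\rangle=1+|t|$. The
total mass of a positive measure $\mu$ is $\|\mu\|$, and $O(w^{-\infty})$ means
decay faster than every power.

\subsection{Torus quantization and Berry-Tabor formula}

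We take the scaling parameter (the wave number, for a billiard) as the
Hamiltonian and measure actions in units of $\hbar$. Then $H(\bI)$ is smooth,
positive and homogeneous of degree one on an open sector of the plane.
Parametrize the contour $H=1$ by $\bu(\theta)$ with $|\det(\bu,\bu')|=1$. The
coordinates $\bI=x\bu(\theta)$ have area element $x\,dx\,d\theta$, and
$\bu''=-\kappa(\theta)\bu$ for a function $\kappa$. Let $\bb$ be one quarter of
the vector of Maslov indices. For $n\in\mathbb Z^2$ define the EBK level $H_n$
and the label $\theta_n$ by $n+\bb=H_n\bu(\theta_n)$. We make two assumptions.

\begin{itemize}
\item[(A1)] The parameter $\theta$ ranges over a bounded open interval
$\Theta$, on which $\kappa\ne0$.
\item[(A2)] Uniformly for $\theta_n$ in compact subsets of $\Theta$, the
lattice points with large $H_n$ label quantum states with levels $w_n$, and
\begin{equation}\label{bs}
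 H_n=r(w_n,\theta_n)+O(w_n^{-\infty}),\qquad
 r(x,\theta)\sim x+\frac{r_1(\theta)}x+\frac{r_2(\theta)}{x^3}+\cdots .
\end{equation}
Here $r$ is smooth and the expansion may be differentiated. The total number of
levels below $w$ is $(1+o(1))\cN$, where $\cN=|\Theta|w^2/2$.
\end{itemize}
The first is the twist condition of Berry and Tabor. The second is torus
quantization to all orders (cf.\ \cite{CdV}) together with Weyl's law.
Rectangular billiards satisfy both with $r=x$, and the circle is treated in
Section~\ref{sec:circle}. We put
\[
 \bar\rho=|\Theta|w,\qquad S_H=2\pi\bar\rho .
\]

The frequency vector $\bO=\nabla H$ satisfies $\bO\cdot\bu=1$ and
$\bO\cdot\bu'=0$. A rational torus $p$, with repetitions counted separately, is
a solution of
\[
 2\pi\bM=s_p\,\bO(\theta_p),\qquad \bM\in\mathbb Z^2,\quad s_p>0 .
\]
Fix a compact interval $\Theta_1\subset\Theta$. For $\theta_p\in\Theta_1$ the
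scaled actions $s_p$ are bounded away from zero. For every subinterval
$\Theta'\subset\Theta_1$ of length at most $\lambda$ and every $t\ge0$,
\begin{equation}\label{count}
 \#\{p:\theta_p\in\Theta',\ |s_p-t|\le1\}\le C(1+\lambda t).
\end{equation}
Indeed, $\bM$ lies within a bounded distance of an arc of length
$O(\lambda t)$, and by (A1) each $\bM$ belongs to boundedly many tori.

Let $a(\theta)$ be a real smooth weight supported in $\Theta_1$. If the
$O(w^{-\infty})$ term in (\ref{bs}) is omitted, Poisson summation gives, for
large $x$,
\begin{equation}\label{poisson}
 \sum_na(\theta_n)\delta(x-w_n)=\sum_{\bM}e^{-2\pi i\bM\cdot\bb}
 \int a\,r\,\partial_xr\;e^{2\pi ir\bM\cdot\bu}\,d\theta .
\end{equation}
The stationary points of $2\pi\bM\cdot\bu$ are the tori belonging to $\bM$ or
$-\bM$. At a torus belonging to $\bM$ the value is $s_p$ and the second
derivative is $-s_p\kappa(\theta_p)$. For $r=x$, two terms of the stationary
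phase expansion \cite[Sec.~7.7]{Hor} therefore give, as distributions on $x>1$,
\begin{equation}\label{bt}
 \sum_na(\theta_n)\delta(x-H_n)=x\!\int\! a\,d\theta
 +2\,\mathrm{Re}\sum_pe^{i\phi_p}\big(c_px^{1/2}+c_p'x^{-1/2}\big)e^{ixs_p}
 +O(x^{-3/2}),
\end{equation}
where
\[
 c_p=a(\theta_p)\Big(\frac{2\pi}{s_p|\kappa(\theta_p)|}\Big)^{1/2},\qquad
 c_p'=O(s_p^{-3/2}),\qquad
 \phi_p=-2\pi\bM\cdot\bb-\frac\pi4\,\mathrm{sgn}\,\kappa .
\]
The last term of (\ref{bt}) is a function, because the individual remainders
$O(x^{-3/2}|\bM|^{-5/2})$ are absolutely summable.

\subsection{Higher order $\hbar$ corrections for long orbits}

We need orbits with $s_p$ of order $x$. For these, the first correction to the
phase is of order one and must remain in the exponent. Write the integrand of
(\ref{poisson}) as $x\,e^{2\pi ix\bM\cdot\bu}$ times the amplitude
\[
 a\,\frac{r\,\partial_xr}{x}\,e^{2\pi i(r-x)\bM\cdot\bu}.
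\]
For bounded $\bM/x$ this amplitude has an expansion in powers $x^{-2l}$, with
coefficients smooth in $\theta$ and $\bM/x$. Apply stationary phase to each
coefficient. The $j$th term for the $l$th coefficient defines a smooth function
$a_{jl}$, and the amplitude of order $K$ of the torus $p$ is
\begin{equation}\label{amp}
 \mathcal A_p^{(K)}(x)=\Big(\frac{2\pi x}{s_p|\kappa(\theta_p)|}\Big)^{1/2}
 e^{i\phi_p+is_pr_1(\theta_p)/x}
 \sum_{j+l\le K}\frac{a_{jl}(\theta_p,s_p/x)}{(xs_p)^j\,x^{2l}},
 \qquad a_{00}=a .
\end{equation}
Let $\rho_0^{(K)}(x)$ be the expansion of the term $\bM=0$ through the power
$x^{1-2K}$. For a smooth window $0\le\chi\le1$ with compact support in $(0,1)$,
define the quantum signal and the periodic orbit signal of length $S$ by
\begin{align}
 C_a^{\rm qm}(s)&=\sum_n\chi(w_n/w)\,a(\theta_n)\,e^{-isw_n},\label{cqm}\\
 C_a^{(K)}(s)&=\int\chi(x/w)\Big[\rho_0^{(K)}(x)
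 +2\,\mathrm{Re}\!\!\sum_{s_p\le S+1}\!\!\mathcal A_p^{(K)}(x)e^{ixs_p}\Big]
 e^{-isx}dx .\label{csc}
\end{align}

\begin{lemma}\label{lem:signal}
If $S/w$ is a fixed positive number, then
\[
 \frac1S\int_0^S|C_a^{(K)}(s)-C_a^{\rm qm}(s)|\,ds=O(w^{-K-1}).
\]
\end{lemma}
The proof is given in Appendix~\ref{app}.

\subsection{Application to the circle billiard}\label{sec:circle}

The levels of the unit circle are the zeros of the Bessel functions $J_m$. As
in \cite{WMW}, the density counts each pair $\pm m$ once. With
$\bI=(I_r,I_\varphi)$ and $0<\gamma<\pi/2$ we have $\bb=(3/4,0)$ and
\[
 \bu=\Big(\frac{\sin\gamma-\gamma\cos\gamma}\pi,\ \cos\gamma\Big),\quad
 d\theta=\frac{\sin^2\gamma}\pi\,d\gamma,\quad
 \bO=\frac{(\pi,\gamma)}{\sin\gamma},\quad
 \kappa=-\frac{\pi^2}{\sin^4\gamma}.
\]
Thus (A1) holds with $|\Theta|=1/4$, and $\cN=w^2/8$ agrees with Weyl's law.
The rational tori have $\gamma=\pi M_\varphi/M_r$ and $s_p=2M_r\sin\gamma$.

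Put $m=x\cos\gamma$. Debye's expansion \cite[Sec.~10.19(ii)]{DLMF} gives the
phase of $J_m(x)+iY_m(x)$ as $\Phi-\pi/4$, where
\[
 \Phi\sim x(\sin\gamma-\gamma\cos\gamma)
 -\frac{5-2\sin^2\gamma}{24\,x\sin^3\gamma}+\cdots .
\]
The series contains only odd powers of $x$ and is uniform on compact
$\gamma$ intervals. The zeros are given by $\Phi=\pi(n_r+3/4)$, so that
\[
 (n_r+3/4,\,m)\sim x\,[\bu(\gamma)+x^{-2}\mathbf v_1(\gamma)
 +x^{-4}\mathbf v_2(\gamma)+\cdots].
\]
Represent this series by a smooth function, using Borel's lemma, and solve for
$\gamma$ in terms of $x$ and $\theta_n$. This proves (\ref{bs}), with
$r_1=\bO\cdot\mathbf v_1=(2\sin^2\gamma-5)/(24\sin^4\gamma)$. Hence
\begin{equation}\label{circleamp}
 \mathcal A_p^{(0)}(x)=a(\theta_p)\sqrt{\frac{2x}{\pi s_p}}\,\sin^2\gamma\,
 \exp i\Big(\frac\pi4-\frac{3\pi}2M_r
 +\frac{M_r}x\,\frac{2\sin^2\gamma-5}{12\sin^3\gamma}\Big).
\end{equation}
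Expansion of the last phase to first order reproduces the $\hbar$ correction
used in \cite{WMW}. The other term of order $1/x$, which comes from $a_{10}$,
decreases like $1/M_r$.

\section{Harmonic inversion with positive amplitudes}\label{sec:hi}

\subsection{Inversion of a single function}

A positive atomic measure can be identified by means of a nonnegative
band-limited function that vanishes at its atoms. This idea goes back to
Carath\'eodory. Donoho \cite{Don} related stability to the number of atoms in
short intervals, and Morgenshtern and Cand\`es \cite{MC} proved stability for
positive sources whose density is below the critical one by a constant factor.
We need a local estimate that holds up to the critical density and loses only
an exponential in the block size.

\begin{lemma}\label{lem:stab}
Let $0<\varepsilon\le1$ and $\Lambda\ge1$, and let $k\ge1$ and
$J\ge9/\varepsilon$ be integers. Let $\mu,\nu$ be finite positive measures on
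the line with
\[
 \int_{|t|\le2\pi(1+\varepsilon)}|\hat\mu(t)-\hat\nu(t)|\,dt\le\eta .
\]
Suppose that each block $[ik,(i+1)k)$, $-J\le i<J$, contains at most $k$ points
of the support of $\mu$. Let $f$ be real, smooth and supported in $[-2k,2k]$,
with $|f^{(j)}|\le\Lambda^{j+1}$ for $0\le j\le34k$. Then, with an absolute
constant $C_0$,
\begin{equation}\label{stab}
 \Big|\int f\,d(\mu-\nu)\Big|\le(J\Lambda)^{C_0k}
 \big(\eta+e^{-\varepsilon Jk}\|\mu\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof are absolute. For each integer $-Jk\le j<Jk$ choose a
point $x_j$ in the block of $j$, such that all support points in $[-Jk,Jk)$
occur. Then $|x_j-j|<k$. Put $\xi=e/(Jk)$ and
$q=\lfloor\pi\varepsilon/\xi\rfloor\ge\varepsilon Jk/2$, and define
\[
 B(z)=\sin\pi z\prod_j\frac{z-x_j}{z-j},\qquad
 W(z)=\Big(\frac{\sin\xi z}{\xi z}\Big)^q,\qquad G=(BW)^2 .
\]
The function $G$ is entire, of exponential type at most $2\pi(1+\varepsilon)$,
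nonnegative on the real axis, and zero at each $x_j$.

On the lines $\mathrm{Im}\,z=\pm k$ we have
$|B|\le\exp(\pi k+k\sum_j|z-j|^{-1})\le J^{Ck}$. Since $B$ is bounded between
these lines, the same bound holds on the real axis. Also
$W^2\le e^{-2q}\le e^{-\varepsilon Jk}$ for real $|x|\ge Jk$. Therefore
\begin{equation}\label{Gbound}
 \|G\|_1\le J^{Ck},\qquad
 \int G\,d\mu\le J^{Ck}e^{-\varepsilon Jk}\|\mu\| .
\end{equation}

Next remove the central zeros. Put $m=32k+2$ and
$G_0=G/\prod_{|j|\le8k}(z-x_j)^2$. The product formula for the sine gives
\[
 G_0(z)=\Bigg[\frac{\pi W(z)}{((8k)!)^2}\prod_{j=8k+1}^\infty
 \Big(1-\frac{z^2}{j^2}\Big)
 \prod_{\substack{-Jk\le j<Jk\\|j|>8k}}\frac{z-x_j}{z-j}\Bigg]^2 .
\]
Let $|z|\le3k$. Then $|\xi z|\le1$, so $|W|\ge e^{-q|\xi z|^2}\ge e^{-Ck}$. The
first product has modulus at least $e^{-Ck}$. The second has modulus at least
$\exp(-2k\sum|z-j|^{-1})\ge J^{-Ck}$. As $((8k)!)^4\le m!$, we obtain
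$|1/G_0|\le J^{Ck}m!$ on this disc.

Cauchy's estimate on discs of radius $k$ now yields
$|(1/G_0)^{(j)}|\le J^{Ck}m!\,34^j$ on $[-2k,2k]$ for $j\le m$. Extend $f/G_0$
by zero outside this interval. By Leibniz' rule,
\[
 L:=\frac1{m!}\sup|(f/G_0)^{(m)}|\le J^{Ck}\Lambda(\Lambda+34)^m
 \le(J\Lambda)^{C'k}.
\]
Let $P$ be the Hermite polynomial of degree less than $m$ that interpolates
$f/G_0$ at the points $x_j$, $|j|\le8k$, each taken twice. The remainder
formula, multiplied by $G_0$, gives
\[
 |f-PG_0|\le LG\quad\text{on the whole real axis}.
\]
In particular $\|PG_0\|_1\le4k\Lambda+L\|G\|_1$.

By the Paley-Wiener theorem, the Fourier transforms of $g=G$ and $g=PG_0$ are
supported in $|t|\le2\pi(1+\varepsilon)$. For both functions, therefore,
$|\int g\,d(\mu-\nu)|\le\eta\|g\|_1$. Since the measures are positive,
\[
 \Big|\int f\,d(\mu-\nu)\Big|\le\eta\|PG_0\|_1+L\int G\,d(\mu+\nu)
 \le\eta\|PG_0\|_1+L\eta\|G\|_1+2L\int G\,d\mu .
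\]
Together with (\ref{Gbound}) this proves (\ref{stab}).
\end{proof}

\subsection{Inversion of cross-correlated signals}\label{sec:fit}

Let $b_1,\dots,b_N$ be real smooth functions with compact support in $\Theta$.
They define operators with diagonal matrix elements $b_\alpha(\theta_n)$. We
write $C^{\rm qm}_{\alpha\alpha'}$ and $C^{(K)}_{\alpha\alpha'}$ for the signals
(\ref{cqm}) and (\ref{csc}) with $a=b_\alpha b_{\alpha'}$. For $K=0$ each orbit
is weighted by the product of its two classical values, as in \cite{MWMW,WMW}.

A \emph{fit of order $K$ and length $S$} is a finite set of frequencies
$\omega_l\in[0,w]$ and vectors $v_l\in\mathbb R^N$ such that, for all
$\alpha,\alpha'$,
\begin{equation}\label{fit}
 \frac1S\int_0^S\Big|C^{(K)}_{\alpha\alpha'}(s)
 -\sum_lv_{\alpha l}v_{\alpha'l}\,e^{-is\omega_l}\Big|\,ds\le w^{-K-1/2}.
\end{equation}
The number of terms is not prescribed. Fits exist for large $w$, since by
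Lemma~\ref{lem:signal} the exact spectrum provides one. It remains a fit when
the frequencies are rounded to a grid of step $w^{-K-5}$. Finding a fit is thus
a finite convex problem, with one positive semidefinite matrix per grid point.

In contrast to \cite{WMW}, we keep the smooth term in the signal and require
the parameters to be real. The fit then extends to $[-S,S]$ by complex
conjugation, which accounts for the factor of two gained in (\ref{law}).

\section{Fluctuations of quantum spectra}\label{sec:fluct}

We now establish the block condition of Lemma~\ref{lem:stab}. In this section
$0\le a\le1$, and $a$ is supported in a subinterval of $\Theta_1$ of length at
most $\lambda$, where $0<\lambda\le|\Theta|$. Constants $C$ are independent of
$a$ and $\lambda$, whereas $C_a$ may depend on them.

\subsection{Nearly degenerate actions}

Correlations of actions are dual to correlations of levels \cite{Arg,Bog}.
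Huang \cite{Hua} iterated a duality of this kind to count rational points near
hypersurfaces, with a loss $\exp(c\sqrt{\log Q})$ in the dimension relevant
here. We also iterate, but use a monotone quantity, so that each step costs
only an additive constant.

\begin{lemma}\label{lem:pairs}
For $Q\ge2$,
\begin{equation}\label{pairs}
 \sum_{\substack{s_p,s_q\le Q\\|s_p-s_q|\le1/Q}}c_pc_q
 \le Q\,(C\lambda^2\log Q+C_a).
\end{equation}
\end{lemma}

\begin{proof}
The statement does not involve $\bb$, so we may use (\ref{bt}) with $\bb=0$.
All phases $\phi_p$ are then equal. Fix an even smooth function $g\not\equiv0$,
supported in $(-1,1)$, with $g\ge0$ and $\hat g\ge0$. Define
\[
 V(x,t)=\sum_n\frac{a(\theta_n)}{H_n^{1/2}}\,g(H_n-x)\,e^{-itH_n},\qquad
 U(x,t)=\sum_pc_p\,\hat g(t-s_p)\,e^{ixs_p}.
\]
The modulus $|V|$ is even in $t$, bounded for $x\le2$, and zero for $x\le-1$.
The modulus $|U|$ is even in $x$, and (\ref{count}) gives
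\begin{equation}\label{Ubound}
 |U|\le C(1+\lambda t^{1/2})\quad(t\ge0),\qquad
 |U|\le C\langle t\rangle^{-5}\quad(t\le0).
\end{equation}

For $x\ge2$ and $t\ge0$, apply (\ref{bt}) to the test function
$y\mapsto y^{-1/2}g(y-x)e^{-ity}$. The left side gives $V$. The terms with
$c_p$ give $U$ times a common phase, and their complex conjugates give
$O(\langle t\rangle^{-5})$. The smooth term is at most
$C\lambda x^{1/2}\langle t\rangle^{-5}$. The remaining terms are at most
$C_a/x$. Hence
\begin{equation}\label{dual}
 D:=\big||V|-|U|\big|\le C\lambda x^{1/2}\langle t\rangle^{-5}
 +C_a\big(x^{-1}+\langle t\rangle^{-5}\big).
\end{equation}

Consider the average
\[
 P_V(X,T)=\frac1{XT}\iint_{\mathbb R^2}|V|^2e^{-x^2/X^2-t^2/T^2}dx\,dt
\]
and the same average $P_U$ of $|U|^2$. Let $R\ge1$ and $X,T\in[R,2R]$. By the
symmetries and (\ref{Ubound}), each integral equals twice the integral over
$x\ge2$, $t\ge0$, up to $O(\lambda^2R^2+R)$. On this quadrant
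$\big||V|^2-|U|^2\big|\le D^2+2D|U|$. By (\ref{Ubound}) and (\ref{dual}), the
Gaussian integrals of $D^2$ and $D|U|$ are at most $C\lambda^2R^2+C_aR$ and
$C_aR^{3/2}\log2R$, respectively. Thus
\begin{equation}\label{compare}
 |P_V(X,T)-P_U(X,T)|\le e_R:=C\lambda^2+C_aR^{-1/4}.
\end{equation}

Integration over $x$ gives
\begin{equation}\label{PU}
 P_U(X,T)=\frac{\sqrt\pi}T\sum_{p,q}c_pc_q\,e^{-X^2(s_p-s_q)^2/4}
 \int\hat g(t-s_p)\hat g(t-s_q)e^{-t^2/T^2}dt .
\end{equation}
All terms are nonnegative, so $P_U$ is nonincreasing in $X$. Integration over
$t$ shows in the same way that $P_V$ is nonincreasing in $T$. Using these two
facts alternately with (\ref{compare}), we find
\begin{align*}
 P_U(2R,2R)&\le P_U(R,2R)\le P_V(R,2R)+e_R\\
 &\le P_V(R,R)+e_R\le P_U(R,R)+2e_R .
\end{align*}
Iteration from $R\in[1,2]$ yields $P_U(Q,Q)\le C\lambda^2\log Q+C_a$. Finally,
$\hat g>0$ on $[-3/2,3/2]$. Each pair in (\ref{pairs}) therefore contributes at
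least a fixed positive multiple of $c_pc_q/Q$ to (\ref{PU}) at $X=T=Q$.
\end{proof}

\subsection{Level counts in short intervals}

\begin{lemma}\label{lem:blocks}
Fix $0<\sigma<1$ and a compact interval $Y\subset(0,1)$. Divide the axis into
blocks of length $1/T$, where $T\to\infty$ and $T=o(w)$. Let $n_i$ count the
levels in block $i$ with $a(\theta_n)=1$ and $w_n/w\in Y$. Then, for large $w$,
\begin{equation}\label{blocks}
 \sum_i\big(n_i-(1+\sigma)\lambda w/T\big)_+^2\le C\lambda^2w^2\log w .
\end{equation}
The constant may depend on $\sigma$ and $Y$, but not on $a$ or $\lambda$.
\end{lemma}

\begin{proof}
Choose a Schwartz function $h\ge0$ with $h\ge1$ on $[-\sigma/4,1+\sigma/4]$,
with $\int h\le1+\sigma$, and with $\hat h$ supported in some interval
$[-q_0,q_0]$. It can be obtained by convolving a slightly larger step function
with a narrow nonnegative band-limited kernel. Let $0\le\chi_1\le1$ be smooth,
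compactly supported in $(0,1)$, and equal to one near $Y$. Put
\[
 Z(y)=\sum_na(\theta_n)\chi_1(H_n/w)\,h(T(H_n-y)).
\]
We have $H_n-w_n=O(1/w)=o(1/T)$. Hence $n_i\le Z(y)$ whenever $y$ is within
$\sigma/(8T)$ of the left end of block $i$. For nonempty blocks, these $y$ lie
in $[0,w]$.

Evaluate $Z$ by (\ref{bt}). The smooth term is at most $(1+\sigma)\lambda w/T$.
With $\psi(x)=x^{1/2}\chi_1(x/w)$, integration by parts gives
\[
 \int\psi(x)h(T(x-y))e^{ixs}dx=\frac{e^{iys}}T
 \Big[\psi(y)\hat h(-s/T)+O\big(w^{-1/2}T^{-1}\langle s/T\rangle^{-5}\big)\Big].
\]
By (\ref{count}), these errors, the terms with $c_p'$, and the remainder in
(\ref{bt}) contribute at most $C_a(wT)^{-1/2}$ in total. For large $w$ we get
\[
 Z(y)\le(1+\sigma)\frac{\lambda w}T+\frac{2\sqrt w}T|F(y)|+1,\qquad
 F(y)=\sum_pc_pe^{i\phi_p}\hat h(-s_p/T)e^{iys_p}.
\]
Majorize the indicator of $[0,w]$ by a function of integral $O(w)$ whose
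Fourier transform is supported in $[-1/w,1/w]$. Lemma~\ref{lem:pairs} with
$Q=q_0T\le w$ then gives
\[
 \int_0^w|F|^2dy\le CwT(\lambda^2\log w+C_a).
\]
The left side of (\ref{blocks}) is at most
$CT\int_0^w(wT^{-2}|F|^2+1)\,dy\le Cw^2(\lambda^2\log w+C_a)$. For large $w$
the logarithm absorbs $C_a$.
\end{proof}

\section{Periodic orbit quantization}\label{sec:quant}

\subsection{General procedure}\label{sec:proc}

Fix $0<\varepsilon<1$ and a tolerance $0<\delta<1/4$. Choose a compact interval
$\Theta_0\subset\Theta$ and a window $\chi$ such that, for large $w$, at least
$(1-\delta)\cN$ levels satisfy $\theta_n\in\Theta_0$ and $\chi(w_n/w)=1$. This
is possible by counting lattice points by area. We call these the \emph{core
levels}. Let $\Theta_1$ contain $\Theta_0$ in its interior. None of these
choices depends on $N$.

Now divide $\Theta_0$ into $N$ equal cells. Choose smooth weights $b_\alpha$,
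supported on slight enlargements of the cells, with
\[
 \sum_\alpha b_\alpha^2\le1,\qquad
 \sum_\alpha b_\alpha^2=1\ \text{ on }\Theta_0 .
\]
The enlarged cells are to lie in the interior of $\Theta_1$ and to be shorter
than $\lambda=|\Theta|/N$. The weights do not depend on $w$.

From any fit (\ref{fit}) we read off a list of levels, with repetitions, by
\begin{equation}\label{read}
 \tilde w_j=\min\Big\{x:\sum_{\omega_l\le x}|v_l|^2\ge(1-\delta)j\Big\},
\end{equation}
for all $j\ge1$ for which this set is nonempty. This is a variant of the
staircase rule of \cite{AMSS}.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). There is a constant $c_0$, depending on the system and on
$\varepsilon,\delta$ but not on $N$, with the following property. Fix integers
$N\ge1$ and $K\ge0$ with
\begin{equation}\label{order}
 K+\frac12>c_0\,\frac{\log2N}{\sqrt N}.
\end{equation}
For all sufficiently large $w$, fits of order $K$ and length
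$S=(1+\varepsilon)S_H/N$ exist. For every such fit, the values (\ref{read}) can
be paired one to one with the exact levels $w_n\le w$ so that
\[
 |\tilde w_j-w_n|\le\delta/\bar\rho
\]
for each pair, and at most $4\delta\cN$ members of either list remain unpaired.
\end{theorem}

The right side of (\ref{order}) is bounded and tends to zero. Thus a single
order $K$ works for all $N$, and $K=0$ works for all sufficiently large $N$.

\subsection{Accuracy of the eigenvalues}

Existence was shown in Section~\ref{sec:fit}. To prove the rest of
Theorem~\ref{thm:main}, introduce the positive measures
\[
 \mu_\alpha=\sum_n\chi(w_n/w)\,b_\alpha(\theta_n)^2\,\delta_{w_n},\qquad
 \nu_\alpha=\sum_lv_{\alpha l}^2\,\delta_{\omega_l},
\]
and their sums $\mu,\nu$ over $\alpha$. Lemma~\ref{lem:signal} and (\ref{fit})
give
\begin{equation}\label{close}
 \frac1S\int_{-S}^S|\hat\mu_\alpha-\hat\nu_\alpha|\,ds=O(w^{-K-1/2}).
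\end{equation}
Let $F_\Gamma(x)=(1-\cos\Gamma x)/(\pi\Gamma x^2)$ be the Fej\'er kernel. Test
(\ref{close}) with $\mathbf 1_{[-1,w+1]}*F_S$, which is $1-O(1/S)$ on $[0,w]$
and has integral $w+2$. This gives
\begin{equation}\label{mass}
 \|\nu\|=\|\mu\|+o(\cN)\le(1+o(1))\cN .
\end{equation}

\paragraph{Choice of scales.}
Put
\[
 \ell=\frac{2\pi(1+\varepsilon/3)}S,\qquad J=\lceil A\sqrt N\rceil,\qquad
 k=\Big\lceil\frac{A'\log w}{\sqrt N}\Big\rceil .
\]
The constants $A\ge27/\varepsilon$ and $A'\ge1$ will be chosen independently of
$N$. Note that $\lambda w\ell=\bar\rho\,\ell/N\le1-\varepsilon/3$.

\paragraph{Overfull blocks.}
Divide the axis into blocks of length $k\ell$. For each $\alpha$ apply
Lemma~\ref{lem:blocks} with $T=1/(k\ell)$, $\sigma=\varepsilon/6$,
$Y\supset\mathrm{supp}\,\chi$, and a weight $a$ equal to one on the support of
$b_\alpha$. Then $(1+\sigma)\lambda w/T\le(1-\varepsilon/6)k$. Call block $i$
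\emph{overfull} for $\alpha$ if its count $n_{\alpha i}$ exceeds $k$. For such
a block,
\[
 n_{\alpha i}\le\frac{n_{\alpha i}^2}k\le
 \frac{36}{\varepsilon^2k}\big(n_{\alpha i}-(1-\varepsilon/6)k\big)^2 .
\]
By (\ref{blocks}), the sum of these counts over all $\alpha$ and all overfull
blocks is at most $C_1\cN\log w/(Nk)$, with $C_1$ independent of $N,A,A'$.

A block that is not overfull has a smaller count than an overfull one. The
$\mu_\alpha$ mass within $J+1$ blocks of an overfull block, summed over
$\alpha$, is therefore at most
\begin{equation}\label{bad}
 (2J+3)\,\frac{C_1\cN\log w}{Nk}\le\frac{7C_1A}{A'}\,\cN .
\end{equation}

\paragraph{Comparison below the mean spacing.}
From now on we measure frequencies in units of $\ell$. The desired accuracy is
$\Delta=\delta/(\bar\rho\,\ell)\ge\delta/N$. Convolve
$\mathbf 1_{[-3k/4,3k/4]}$ with $34k$ copies of a fixed smooth probability
density supported in $[-1/136,1/136]$. The result $\zeta$ equals one on
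$[-k/2,k/2]$, is supported in $[-k,k]$, and satisfies $|\zeta^{(j)}|\le C^j$
for $j\le34k$.

Let $\varphi$ be $\zeta F_\Gamma$ normalized to integral one, where
$\Gamma=100N/\delta^3$. We have $|F_\Gamma^{(j)}|\le\Gamma^{j+1}$ and
$\int_{|x|>d}F_\Gamma\le4/(\pi\Gamma d)$. Hence
\begin{equation}\label{kernel}
 \int_{|x|>\Delta/2}\varphi\,dx\le\frac{\delta^2}{12},\qquad
 |\varphi^{(j)}|\le\Lambda^{j+1}\quad(j\le34k),\qquad \Lambda=CN/\delta^3 .
\end{equation}

Suppose that no block within $J$ blocks of the point $z$ is overfull for
$\alpha$. Place the origin at the left end of the block containing $z$. Apply
Lemma~\ref{lem:stab}, with $\varepsilon/3$ in place of $\varepsilon$, to
$f(x)=\varphi(z-x)$. By (\ref{close}),
\begin{equation}\label{local}
 |(\mu_\alpha-\nu_\alpha)*\varphi(z)|\le C(J\Lambda)^{C_0k}
 \big(w^{-K-1/2}+w^2e^{-\varepsilon Jk/3}\big).
\end{equation}

Since $\Lambda\le CJ^2/\delta^3$, we can choose $A$ so large that
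$C_0\log(J\Lambda)\le\varepsilon J/6$ for every $N$. We then choose $A'$ so
that (\ref{bad}) is at most $\delta^2\cN/2$. As $\varepsilon Jk\ge27\log w$,
the second term of (\ref{local}) tends to zero. Moreover,
\[
 (J\Lambda)^{C_0k}=O\big(w^{c_0\log(2N)/\sqrt N}\big)
\]
with $c_0$ independent of $N$. By (\ref{order}) the first term also tends to
zero, uniformly in $z$.

The support of $\mu_\alpha*\varphi$ has length $O(w/\ell)=O(\cN)$. Use
(\ref{local}) where it applies, and (\ref{bad}) to bound the integral of
$\mu_\alpha*\varphi$ elsewhere. Summation over $\alpha$ gives
\begin{equation}\label{L1}
 \int(\mu*\varphi-\nu*\varphi)_+\,dz\le(\delta^2/2+o(1))\,\cN .
\end{equation}

\paragraph{Pairing of the levels.}
Let $\varphi_0$ be $\varphi$ restricted to $[-\Delta/2,\Delta/2]$. To a core
level at $x_n=w_n/\ell$ assign the measure
\[
 \pi_n(dy)=\nu(dy)\int
 \frac{\varphi_0(z-x_n)\,\varphi_0(z-y)}{\max(\mu*\varphi,\nu*\varphi)(z)}\,dz,
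\]
with $0/0=0$. It has mass at most one and is supported within $\Delta$ of
$x_n$. Each core level contributes mass one to $\mu$, so $\sum_n\pi_n\le\nu$.

If $\varphi_0$ were replaced by $\varphi$, the sum $\sum_n(1-\|\pi_n\|)$ would
be at most the left side of (\ref{L1}). By (\ref{kernel}), the two truncations
add at most $(\|\mu\|+\|\nu\|)\delta^2/12$. The sum is therefore at most
$\delta^2\cN$ for large $w$. It follows that at least $(1-2\delta)\cN$ core
levels have $\|\pi_n\|\ge1-\delta$.

Take any set of these levels, and form the union of the closed intervals of
radius $\Delta$ around them. A component containing $d$ of the chosen levels
has $\nu$ mass at least $(1-\delta)d$. By (\ref{read}) it contains at least $d$
entries of the output list. Hall's marriage theorem therefore pairs all these
levels with distinct entries at distance at most $\Delta$. By (\ref{mass}) and
(A2), both lists have at most $(1+2\delta)\cN$ members. At most $4\delta\cN$
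members of each remain unpaired, and Theorem~\ref{thm:main} is proved. \qed

\subsection{Optimality of the signal length}

We say that the levels \emph{do not cluster} if, for every $\eta>0$, there is a
$\delta>0$ such that for large $w$ at most $\eta\cN$ levels below $w$ have
another level within $2\delta/\bar\rho$.

This holds for a rectangle whose squared aspect ratio is a Diophantine
irrational, such as $\sqrt2$. For such a rectangle, Theorem~1.3 of Eskin,
Margulis and Mozes \cite{EMM} bounds the number of pairs of different states
below $2w$ with $|w_n^2-w_{n'}^2|<d$ by $(Cd+o(1))w^2$, for each fixed $d>0$.

\begin{theorem}\label{thm:sharp}
Assume (A1) and (A2). Fix any window $\chi$, any $N$ weights as in
Section~\ref{sec:fit}, and $0<\varepsilon<1$. Put $S=(1-\varepsilon)S_H/N$ and
$\mathcal W=[(1-\varepsilon/2)w,(1-\varepsilon/4)w]$. For every $K$ and all
large $w$ there is a fit of order $K$ and length $S$ that has at least
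$\varepsilon^2\cN/8$ fewer terms in $\mathcal W$ than there are levels. If the
levels do not cluster, then for small $\delta$ at least $\varepsilon^2\cN/10$
levels have no frequency of this fit within $\delta/\bar\rho$.
\end{theorem}

\begin{proof}
We use block Gauss quadrature \cite{GM}. For small $\tau>0$, let
$\mathcal W_1\subset\mathcal W_2\subset[0,w]$ be concentric with $\mathcal W$,
of lengths $(1+\tau)|\mathcal W|$ and $L=(1+2\tau)|\mathcal W|$. With $x_0$
their centre, put
\[
 t(x)=\tan\frac{\pi(x-x_0)}L,\qquad
 d=\Big\lceil\frac{(1+\tau)SL}{2\pi}\Big\rceil .
\]
On the Euclidean space indexed by the levels in $\mathcal W_1$, let $\mathbf T$
be multiplication by $t(w_n)$. Let $\Phi_\alpha$ have the components
$\chi(w_n/w)^{1/2}b_\alpha(\theta_n)(1+t(w_n)^2)^{-d/2}$. Compress $\mathbf T$
to the span of the vectors $\mathbf T^j\Phi_\alpha$ with $0\le j\le d$. This
preserves $\langle\Phi_\alpha,\mathbf T^j\Phi_{\alpha'}\rangle$ for $j\le2d$.

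Write the eigenvalues of the compression as $t(\omega_l)$ with
$\omega_l\in\mathcal W_2$, and let $\Upsilon_l$ be orthonormal eigenvectors.
Put $v_{\alpha l}=(1+t(\omega_l)^2)^{d/2}\langle\Phi_\alpha,\Upsilon_l\rangle$.
Every trigonometric polynomial of period $L$ and degree at most $d$ is a
polynomial in $t$ of degree at most $2d$, divided by $(1+t^2)^d$. The old and
the new terms therefore give the same weighted sums for all such polynomials.

Let $0\le\zeta\le1$ be a smooth cutoff of fixed shape, equal to one on
$\mathcal W_1$ and supported inside $\mathcal W_2$. For $|s|\le S$, the
function $\zeta(x)e^{-isx}$ differs on $\mathcal W_2$ from its Fourier
polynomial of degree $d$ by $O(w^{-\infty})$. Comparing the case $s=0$ with the
constant function shows that
$\sum_l(1-\zeta(\omega_l))|v_l|^2=O(w^{-\infty})$. Replacing the old terms by
the new ones thus changes $C^{\rm qm}_{\alpha\alpha'}$ by $O(w^{-\infty})$ on
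$[-S,S]$. By Lemma~\ref{lem:signal} the result is a fit.

For small $\tau$ and large $w$, the number of new terms is at most
$N(d+1)\le(1-3\varepsilon/4)\bar\rho|\mathcal W|$. By Weyl's law, $\mathcal W$
contains at least $(1-\varepsilon/2)\bar\rho|\mathcal W|$ levels. The
difference is $\varepsilon^2\cN/8$.

Only new frequencies can lie within $\delta/\bar\rho$ of $\mathcal W$. Each of
them is that close to at most one level which has no neighbour within
$2\delta/\bar\rho$. The last assertion follows with $\eta=\varepsilon^2/40$.
\end{proof}

\subsection{Eigenvalues of the circle billiard}

By Section~\ref{sec:circle}, Theorem~\ref{thm:main} holds unconditionally for
the circle billiard. The weights are functions of the scaled angular momentum
$\cos\gamma$, and the cells have equal length in
$\theta=(\gamma-\sin\gamma\cos\gamma)/(2\pi)$. The signal length is
\[
 s_{\max}=(1+\varepsilon)\,\frac{\pi w}{2N}.
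\]
The weights vanish near $\gamma=0$, so the orbits accumulating at the boundary
do not enter. By (\ref{count}), the signal contains $O(w^2/N^2)$ tori. For
sufficiently large fixed $N$, the amplitudes (\ref{circleamp}) and the smooth
term $x\int a\,d\theta$ are the only input needed to obtain the Bessel zeros in
the sense of Theorem~\ref{thm:main}.

For $N=5$ the length is $0.2(1+\varepsilon)S_H$, where $0.735\,S_H$ was used in
\cite{WMW}. Our value is asymptotic and does not predict the performance at
$w\approx130$ studied there.

\section{Conclusion}\label{sec:concl}

For integrable scaling systems with two degrees of freedom, a cross-correlated
signal of any length above $S_H/N$ by a fixed factor determines almost all
quantum levels, and no smaller constant works for the whole class. Regular
systems can therefore be quantized from an arbitrarily small fraction of the
Heisenberg period with a number of operators that does not grow with the
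energy. For these systems this answers the question raised in \cite{MWMW}.

The result has the following limits. A small fraction of the levels is
excluded, among them the whispering gallery states of the circle. The constant
$c_0$ and the energy at which the estimates set in have not been evaluated.
Theorem~\ref{thm:main} concerns fits with real parameters and the weights of
Section~\ref{sec:proc}, and makes no claim about unconstrained complex
filter-diagonalization. Finally, the last assertion of Theorem~\ref{thm:sharp}
requires the absence of clustering, which is known for Diophantine rectangles
but is not proved here for the circle.

\appendix
\section{Error of the periodic orbit signal}\label{app}

We prove Lemma~\ref{lem:signal}. The $O(w^{-\infty})$ term in (\ref{bs})
changes (\ref{cqm}) by $O(w^{-\infty})$ for $|s|\le S$, so we may use
(\ref{poisson}). Let $x(\bI)$ be the solution of $\bI=r(x,\theta)\bu(\theta)$.
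The term $\bM$ of the signal is an integral over $\bI$ with phase
$2\pi\bM\cdot\bI-sx(\bI)$ and an amplitude varying on the scale $w$. If
$|\bM|>C'w$ with $C'$ large, the gradient of the phase is at least $|\bM|$.
Integration by parts bounds the term by $O(w^2(w|\bM|)^{-L})$ for every $L$,
and the sum of these terms is negligible.

For the remaining $O(w^2)$ vectors $\bM\ne0$, the ratio $\bM/x$ is bounded. The
stationary phase expansion, with large parameter $x|\bM|$, is uniform in $\bM$,
because $\bM/|\bM|$ ranges over a compact set and all stationary points are
nondegenerate \cite[Theorems 7.7.1 and 7.7.6]{Hor}. Carry it to a fixed order
so high that the remainders, summed over $\bM$ and integrated over $x$, are
$O(w^{-K-1})$.

Finitely many terms $(j,l)$ remain for each torus. Their amplitudes vary on the
scale $w$. The contribution of such a term, or of its conjugate, to the signal
is therefore bounded by
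\[
 C_L\,w\,(w/s_p)^{1/2}(ws_p)^{-j}w^{-2l}\,\langle w(s\mp s_p)\rangle^{-L}
\]
for every $L$. Tori with $s_p>S+1$ are thus negligible on $[0,S]$. The other
terms omitted from (\ref{csc}) have $j+l\ge K+1$. By (\ref{count}), their
contribution to the mean error is bounded by a constant times
\[
 \frac1S\sum_{s_p\le S+1}(w/s_p)^{1/2}(ws_p)^{-j}w^{-2l}=
 \begin{cases}
 O(w^{1-2j-2l}),&j\le1,\\
 O(w^{-1/2-j-2l}),&j\ge2 .
 \end{cases}
\]
Both expressions are $O(w^{-K-1})$. The omitted part of the smooth term is
$O(w^{-1-2K})$ and varies on the scale $w$, so it contributes $O(w^{-2-2K})$ to
the mean error. This proves the lemma. \qed

\end{document}
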